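\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\centerline{\bf EXACT SUM RULES FOR HEAVY-TO-LIGHT}
\centerline{\bf FORM FACTORS IN QCD}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{Abstract}
\bigskip
\noindent
I derive relations among the form factors of $B\to\pi$, $B\to\rho$ and the transitions to excited light mesons. They hold at finite $m_b$ and for all $q^2<M_B^2$, with no radiative or $1/m_b$ corrections. The form factors $A_0$, weighted with the leptonic constants, add up exactly to the $B$ pole. A companion relation extends the Callan-Treiman formula for $F_0$ to arbitrary recoil, and the two together give an exact counterpart of Stech's relation between $F_0^{B\pi}$ and $A_0^{B\rho}$. The form factors $F_1$ and $F_T$ obey one sum rule for each moment of the light-cone distribution amplitudes. The derivation uses analyticity, positivity and the short-distance expansion, and does not assume quark-hadron duality. Each relation involves all the states of a channel, so that it constrains the individual form factors without determining them.

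\subsection*{1. Relations among heavy-to-light form factors}

A determination of $V_{ub}$ from $B\to\pi(\rho)\ell\nu$ is only as accurate as the form factors it uses, and it is therefore useful to know which relations among them follow from QCD alone. Let $B=\bar B^0$ have mass $M$ and momentum $P=p+q$, and let $m$ be the mass of the final meson. I take $m_u=m_d=m_q$ and define
\begin{align}
\langle\pi(p)|\bar u\gamma_\nu b|B\rangle&=F_1\,(P+p)_\nu+\frac{M^2-m^2}{q^2}(F_0-F_1)\,q_\nu\,,\label{defP}\\
\langle\rho(p,\eta)|\bar u\gamma_\nu\gamma_5 b|B\rangle&=i(M+m)A_1\,\eta^*_\nu-i\frac{A_2}{M+m}(\eta^*\!\cdot q)(P+p)_\nu\nonumber\\
&\quad-i\frac{2m}{q^2}(A_3-A_0)(\eta^*\!\cdot q)\,q_\nu\,,\label{defV}
\end{align}
with $2mA_3=(M+m)A_1-(M-m)A_2$. The leptonic constants are given by $\langle0|\bar d\gamma_\mu\gamma_5b|B\rangle=if_BP_\mu$, $\langle0|\bar d\gamma_\mu\gamma_5u|\pi\rangle=if_\pi p_\mu$ and $\langle0|\bar d\gamma_\mu u|\rho\rangle=f_\rho m\eta_\mu$. The definitions for the $\rho$ apply to any vector state $V$ and, with $\gamma_5$ moved from the weak to the light current, to any axial state $A$.

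The known relations hold in limiting cases. For a soft pion one has the Callan-Treiman formula $F_0(M^2)=f_B/f_\pi$ \cite{CT}. For an energetic final meson, Stech \cite{Stech} obtained from a quark model a set of equations which include
\begin{equation}
\frac{F_0(q^2)}{1-q^2/M^2}=F_1(q^2)=A_0(q^2)\,.\label{stech}
\end{equation}
Colangelo \cite{Col} observed that QCD sum rules give a similar pattern, with $F_1$ and $A_0$ pole-like, $F_0$ nearly flat and $A_0(0)\simeq F_0(0)$. He left open the theoretical status of these equations.

Part of the answer came from the large energy limit \cite{Charles}, later completed by factorization of the hard corrections \cite{BF}. At leading power there are three soft functions, for $\pi$, $\rho_\parallel$ and $\rho_\perp$. This explains the first equality in (\ref{stech}), up to corrections of order $\alpha_s$ and $\Lambda_{QCD}/m_b$, but it does not connect $\pi$ with $\rho$. Recent work addresses the logarithmic structure \cite{Bell} and the quark mass dependence \cite{FJP} of the soft function for pseudoscalar mesons. Light-cone sum rules express both channels through the same $B$ wave function \cite{DFH}, at the price of a duality approximation.

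The result closest to mine concerns heavy-to-heavy transitions. Le Yaouanc, Oliver, P\`ene and Raynal \cite{LOPR} found that the Isgur-Wise functions of the radial excitations satisfy, at any recoil $w$,
\begin{equation}
X\equiv\sum_n\frac{f^{(n)}}{f^{(0)}}\xi^{(n)}(w)=1\,,\qquad
Y\equiv\sum_n\frac{f^{(n)}_{1/2}}{f^{(0)}}\tau^{(n)}_{1/2}(w)=\frac12\,.\label{lopr}
\end{equation}
They took both quarks infinitely heavy and neglected hard gluons and high excitations. I shall show that relations of this kind exist without these approximations, for a light final quark.

Let $n$ be a vector, possibly complex, with $n^2=n\cdot q=0$. I consider two channels:
\begin{equation}
\begin{array}{llll}
{\rm (A)}&O_k=\bar d\,(n\cdot\gamma)\gamma_5(in\cdot D)^ku\,,&J_\nu=\bar u\gamma_\nu b\,,&J_{\nu\rho}=\bar u\sigma_{\nu\rho}b\,;\\[3pt]
{\rm (V)}&O_k=\bar d\,(n\cdot\gamma)(in\cdot D)^ku\,,&J_\nu=\bar u\gamma_\nu\gamma_5b\,,&J_{\nu\rho}=-\bar u\sigma_{\nu\rho}\gamma_5b\,.
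\end{array}
\end{equation}
The operators $O_k$ are renormalized in a mass-independent scheme which respects the nonsinglet chiral symmetry, with the $b$ quark active. They couple to states $h$ of zero light-front helicity and spin up to $k+1$, for which I write
\begin{gather}
\langle0|O_k|h\rangle=if^{(k)}_h(n\cdot p)^{k+1}\,,\qquad
\langle h|n\cdot J|B\rangle=2(n\cdot p)\,{\cal F}_h(q^2)\,,\nonumber\\
\langle h|n^\nu q^\rho J_{\nu\rho}|B\rangle=2i(n\cdot p)\,\frac{q^2{\cal F}^T_h(q^2)}{M+m_h}\,.\label{defF}
\end{gather}
Thus $f_h^{(k)}=f_h\int_0^1dz\,z^k\phi_h(z)$ is a moment of the twist-two distribution amplitude. The moment $f_B^{(k)}$ is defined in the same way from $\bar d\,(n\cdot\gamma)\gamma_5(in\cdot D)^kb$, at the same scale. For the pion ${\cal F}=F_1$, and ${\cal F}^T$ is the usual tensor form factor $F_T$. For spin one, inserting $\eta=p/m-mn/(n\cdot p)$ in (\ref{defV}) and absorbing a phase in the state gives
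\begin{equation}
{\cal F}_{V,A}=\frac1{2m}\left[(M+m)A_1-\frac{M^2-m^2-q^2}{M+m}A_2\right],\label{Fspin1}
\end{equation}
which equals $A_0$ at $q^2=0$.

The results are the following. For all $q^2<M^2$, all $k\ge0$, and in each channel separately,
\begin{align}
\sum_hf^{(k)}_h\,{\cal F}_h(q^2)&=f_B^{(k)}\,,\label{S1}\\
\sum_hf^{(k)}_h\,\frac{{\cal F}^T_h(q^2)}{M+m_h}&=0\,.\label{S2}
\end{align}
In the same range of $q^2$,
\begin{align}
\sum_Vf_VA_0^V(q^2)&=\frac{f_B}{1-q^2/M^2}\,,\label{S3}\\
f_\pi F_0(q^2)+\Big(1-\frac{q^2}{M^2}\Big)\sum_Af_AA_0^A(q^2)&=f_B+\delta(q^2)\,.\label{S4}
\end{align}
Here $\delta$, given in (\ref{delta}), is the analogue of the usual correction to the Callan-Treiman formula and vanishes in the chiral limit. Eqs.(\ref{S1})--(\ref{S3}) have no correction at all. In (\ref{S1}) and (\ref{S2}) the $u$ quark can also be replaced by $s$ or $c$.

The sums run over complete sets of states. For multi-hadron states the summand stands for the spectral density, continued in $q^2$ when the decay is kinematically closed. Each sum is defined by inserting a factor $(1+m_h^2/\Lambda^2)^{-l}$, with $l$ a large enough integer, and letting $\Lambda\to\infty$. I shall prove that this limit exists. It coincides with the ordinary sum whenever the latter converges.

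\subsection*{2. Derivation of the sum rules}

For $q^2\le0$, eq.(\ref{S1}) is formally a current algebra sum rule of the Fubini-Dashen-Gell-Mann type \cite{FDG}. As always for such relations, the real question is whether an unknown subtraction constant enters. The relevant limit is $p^2\to-\infty$ at fixed $q^2$, where the short-distance expansion does not apply. I shall reach it from the region where both virtualities are large, bounding the difference with the Schwarz inequality. Bounds on vertex functions in terms of structure functions go back to Broadhurst and West \cite{BW}. The additional ingredient here is the unlimited growth of the twist-two anomalous dimensions with the spin.

Besides positivity and the Ward identities, I take as given two standard properties of QCD.

(a) The invariant amplitudes below satisfy a dispersion relation in $p^2$ at fixed $q^2<M^2$, and one in $q^2$ at fixed $p^2<0$. The discontinuities are given by the hadronic intermediate states, and the number of subtractions is finite but otherwise arbitrary. This is the analyticity underlying the sum rules of ref.\cite{DFH}.

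(b) Products of local operators at large Euclidean momentum obey the operator product expansion (OPE), with the logarithms dictated by asymptotic freedom.

\medskip
Let us set $n\cdot p=1$ and introduce the correlator
\begin{equation}
\int d^4y\,e^{ipy}\langle0|T\,O_k(y)J_\nu(0)|B\rangle=\Pi\,p_\nu+\Pi_q\,q_\nu+\Pi_n\,n_\nu\,.\label{corr}
\end{equation}
Parity excludes an $\epsilon$ tensor. Replacing $J_\nu$ by $q^\rho J_{\nu\rho}$ defines amplitudes $\Theta,\Theta_q,\Theta_n$ in the same way. Replacing it by $i\partial\cdot J$ defines a single amplitude $S$; this operator is $(m_b-m_q)\bar ub$ in channel (A) and $-(m_b+m_q)\bar u\gamma_5b$ in channel (V). For $k=0$, with $O_0=n\cdot j$, I also need the open index:
\begin{equation}
S_\mu=\int d^4y\,e^{ipy}\langle0|T\,j_\mu(y)\,i\partial\cdot J(0)|B\rangle=S\,p_\mu+G\,q_\mu\,.\label{corrS}
\end{equation}
By (\ref{defV}) and (\ref{defF}), a state $h$ contributes
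\begin{equation}
\Pi:\ \frac{2f_h^{(k)}{\cal F}_h}{m_h^2-p^2}\,,\qquad
\frac{\Theta}{iq^2}:\ \frac{2f_h^{(k)}{\cal F}^T_h/(M+m_h)}{m_h^2-p^2}\,,\qquad
G:\ \frac{-2f_hm_h^2A_0^h}{m_h^2-p^2}\,.\label{poles}
\end{equation}
Only states of spin one appear in $G$.

Now contract (\ref{corr}) with $q^\nu$. The contact term of the Ward identity turns the field $u$ in $O_k$ into $b$. The derivatives acting on the plane wave give factors $n\cdot q=0$, so that only $f_B^{(k)}$ remains. Using also the antisymmetry of $J_{\nu\rho}$,
\begin{equation}
(p\cdot q)\,\Pi=f_B^{(k)}+S-q^2\Pi_q\,,\qquad(p\cdot q)\,\Theta=-q^2\Theta_q\,,\label{ward}
\end{equation}
where $2p\cdot q=M^2-p^2-q^2$. Ambiguities of the time-ordered product play no role. By dimensional counting they contain at most $k$ momenta, whereas $S$ and $G$ multiply $k+1$ momenta, and $\Pi$ and $\Pi_q$ multiply $k+2$. For $\Theta$ and $\Theta_q$ the bound is $k+1$ momenta, against $k+2$.

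\medskip
The main step is to show that each of the amplitudes $\Phi=S,\,G,\,\Pi_q,\,\Theta_q$ satisfies, at fixed $q^2<M^2$ and for $p^2=-Q^2\to-\infty$,
\begin{equation}
\Phi(-Q^2,q^2)=O\big(L^{-r}\big)\quad\mbox{for every }r\,,\qquad L=\ln(Q^2/\Lambda_{QCD}^2)\,.\label{claim}
\end{equation}
Take $N$ large and even, and subtract the dispersion relation in $q^2$ at the point $-Q^2$:
\begin{align}
\Phi(-Q^2,q^2)&=\sum_{j=0}^N\frac{(q^2+Q^2)^j}{j!}\,\partial_{q^2}^{\,j}\Phi(-Q^2,-Q^2)+R_N\,,\label{disp}\\
R_N&=\int_{M^2}^\infty dt\,\frac{\sigma(t,Q^2)}{t-q^2}\left(\frac{q^2+Q^2}{t+Q^2}\right)^{N+1}.\nonumber
\end{align}

The subtraction terms are governed by the local OPE, because each derivative at the symmetric point involves finitely many operators at a given power. The correlator of $O_k$ with a quark bilinear has mass dimension $k+1$. Every operator with the flavor of the $B$ has twist at least two, and so brings a hadronic constant of dimension at least one. The coefficient of a structure with $s$ momenta is therefore $O(Q^{k-s})$ up to logarithms, and each derivative costs a factor $1/Q^2$. This gives $O(Q^{-1})$ for $S$ and $G$ and $O(Q^{-2})$ for $\Pi_q$. For $\Theta_q$, which contains one more factor $q$, it gives $O(Q^{-1})$. Hence the finite sum in (\ref{disp}) is $O(1/Q)$ times a power of $L$.

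Up to a phase, the discontinuity $\sigma$ is a projection of
\begin{equation}
\sum_H(2\pi)^3\delta^4(q-p_H)\,\langle0|\bar u\Gamma b|H\rangle\langle H|O_{\mu_0\dots\mu_k}|B\rangle\,,\qquad q^2=t\,,\label{disc}
\end{equation}
where $O_{\mu_0\dots\mu_k}$ is the symmetric traceless tensor of $O_k$. The second factor is an amplitude for deep inelastic scattering on the $B$, with Bjorken variable $x=Q^2/(t+Q^2-M^2)\le1$. In the Breit frame $p=(0,0,0,Q)$ and $q=(q^0,0,0,q^3)$, with $q^0=P^0\ge Q/(2x)$. In this frame I choose
\begin{equation}
n=-\frac{(q^3,\,i\sqrt t,\,0,\,q^0)}{Q\,q^0}\,,\qquad
e=\frac{(\sqrt t,\,-iq^3,\,0,\,0)}{\sqrt t\,q^0}\,,\qquad
a=\frac{(1,0,0,0)}{q^0}\,.
\end{equation}
These vectors satisfy $n^2=n\cdot q=e\cdot n=e\cdot p=a\cdot p=0$ and $n\cdot p=e\cdot q=a\cdot q=1$. Contraction with $e^\nu$ therefore isolates $\Pi_q$ and $\Theta_q$, and contraction with $a^\mu$ isolates $G$.

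In the Breit frame the components of $n$ and $a$ are at most $2/Q$ in modulus. In the rest frame of $q$ those of $e^\nu$ are at most $1/\sqrt t\le1/M$, and those of $e^\nu q^\rho$ are at most 1. The Schwarz inequality applied to (\ref{disc}) then gives, in all four cases,
\begin{equation}
|\sigma(t,Q^2)|\le\frac CQ\sqrt{\rho(t)\,W(x,Q^2)}\,,\label{schwarz}
\end{equation}
with $C$ independent of $t$ and $Q$, and
\begin{align}
\rho(t)&=\sum_H(2\pi)^3\delta^4(q-p_H)\sum|\langle0|\bar u\Gamma b|H\rangle|^2\,,\nonumber\\
W(x,Q^2)&=Q^{-2k}\sum_H(2\pi)^3\delta^4(q-p_H)\sum|\langle H|O_{\mu_0\dots\mu_k}|B\rangle|^2\,.
\end{align}
The inner sums run over Lorentz components, in the rest frame of $q$ for $\rho$ and in the Breit frame for $W$.

Both functions are positive, and only their integrals are needed. The derivatives of the Euclidean two-point function give $\int dt\,\rho(t)/(t+T)^s=O(T^{2-s}\ln^cT)$ for large $s$, and hence
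\begin{equation}
\int_{M^2}^Tdt\,\rho(t)=O(T^2\ln^cT)\,.\label{rho}
\end{equation}
The power $c$ is fixed by the anomalous dimension of the bilinear.

The moments of $W$ follow from the usual analysis of deep inelastic scattering \cite{DIS}. Let $\bar W\ge0$ be the corresponding function for $O_k^\dagger$. For large even $N$, the moment $\int dx\,x^{N-1}(W+\bar W)$ is the coefficient of $x^{-N}$ in the forward scattering amplitude, up to a constant factor. At leading power this coefficient is given by the twist-two operators of spin $N$. Therefore
\begin{equation}
\int_0^1dx\,x^{N-1}W(x,Q^2)=O\big(L^{c'-d_N}\big)\,,\qquad d_N\sim\frac{16\ln N}{33-2n_f}\quad(N\to\infty)\,.\label{mom}
\end{equation}
Here $d_N$ is the smallest of the one-loop exponents of the singlet and nonsinglet operators. The power $c'$ comes from the renormalization of $O_k$ and does not depend on $N$. Higher twists and target mass terms are power suppressed at each fixed $N$. No uniformity in $N$ will be needed.

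For large $Q^2$ one has $0<(q^2+Q^2)/(t+Q^2)\le2x$. Since $|dt|=Q^2dx/x^2$, eq.(\ref{schwarz}) and a second use of the Schwarz inequality give
\begin{equation}
|R_N|^2\le C_N\left[\int_{M^2}^\infty dt\,\frac{\rho(t)\,x^{N+1}}{(t-q^2)^2}\right]\left[\int_0^1dx\,x^{N-1}W(x,Q^2)\right].\label{rem}
\end{equation}
Split the first integral into intervals $[T,2T]$. By (\ref{rho}), each of the $O(L)$ intervals below $Q^2$ contributes $O(L^c)$, and those above $Q^2$ are suppressed geometrically by $x^{N+1}$. Thus $|R_N|^2=O(L^{c+c'+1-d_N})$. The left-hand side of (\ref{disp}) does not depend on $N$, while $d_N$ can be made as large as we wish. This proves (\ref{claim}).

\medskip
It remains to turn this asymptotic behavior into sum rules. Let $\Psi(p^2)$ satisfy a subtracted dispersion relation with pole terms $r_h/(m_h^2-p^2)$, and suppose that
\begin{equation}
Q^2\Psi(-Q^2)=K+\varepsilon(L)\,,\qquad\varepsilon=O(L^{-r})\ \mbox{for every }r\,.\label{psi}
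\end{equation}
For $l$ large enough, $l-1$ derivatives remove the subtractions:
\begin{equation}
\sum_h\frac{r_h}{(1+m_h^2/Q^2)^l}=\frac{Q^{2l}}{(l-1)!}\Big(-\frac{\partial}{\partial Q^2}\Big)^{l-1}\Psi(-Q^2)\,.
\end{equation}
The right-hand side is $K$ plus a linear combination of $\varepsilon$ and its first $l-1$ derivatives with respect to $L$.

These derivatives tend to zero. Indeed, by (a), $\varepsilon$ is analytic in the disk of radius 2 around $L$ and is bounded there by $e^{\kappa L}$ for some $\kappa$. On $[L-1,L+1]$ a Taylor polynomial of degree $d=O(L)$ then reproduces $\varepsilon$ and these derivatives up to $O(e^{-L})$. By Markov's inequality, the $j$-th derivative of that polynomial is at most $d^{2j}$ times its maximum on the interval, and the maximum is $O(L^{-r})$ for every $r$. Hence $\sum_hr_h=K$, in the sense defined in Sect.1.

By (\ref{ward}) and (\ref{claim}), $\Psi=\Pi$ satisfies (\ref{psi}) with $K=2f_B^{(k)}$, and $\Psi=\Theta/(iq^2)$ satisfies it with $K=0$. With the residues (\ref{poles}), these are the sum rules (\ref{S1}) and (\ref{S2}). Conservation of the currents has not been used so far, which is why the final quark may be $s$ or $c$.

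The choice $\Psi=[G(p^2,q^2)-G(0,q^2)]/p^2$ gives
\begin{equation}
G(0,q^2)=-2\sum_hf_hA_0^h(q^2)\,.\label{G0}
\end{equation}
The left-hand side is fixed by the Ward identity of the light current, which for the photon is a familiar constraint on $B\to\gamma^*$ form factors \cite{IM,Kuerten}. From $\langle0|\bar d\gamma_5b|B\rangle=-if_BM^2/(m_b+m_q)$ one finds
\begin{equation}
(p\cdot q)\,G+p^2S=\begin{cases}-f_BM^2&{\rm (V)}\,,\\[3pt]
-f_BM^2\,\dfrac{m_b-m_q}{m_b+m_q}+{\cal D}&{\rm (A)}\,,\end{cases}\label{ward2}
\end{equation}
where ${\cal D}$ is the correlator (\ref{corrS}) with $j_\mu$ replaced by $i\partial\cdot j=-2m_q\bar d\gamma_5u$. There are no massless states, so $p^2S$ vanishes at $p^2=0$. In channel (V), eqs.(\ref{G0}) and (\ref{ward2}) then give (\ref{S3}).

In channel (A), I separate the pion pole:
\begin{equation}
{\cal D}=\frac{f_\pi m_\pi^2(M^2-m_\pi^2)F_0(q^2)}{m_\pi^2-p^2}+\hat{\cal D}(p^2,q^2)\,.
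\end{equation}
Setting $p^2=0$ gives (\ref{S4}), with
\begin{equation}
\delta(q^2)=\frac{m_\pi^2f_\pi F_0(q^2)-\hat{\cal D}(0,q^2)}{M^2}-\frac{2m_q}{m_b+m_q}f_B\,.\label{delta}
\end{equation}
The function $\hat{\cal D}$ is $m_q$ times a correlator with no pion pole. As in any soft pion theorem, $\delta$ therefore vanishes with $m_q$. This completes the derivation.

\subsection*{3. Tests and consequences for $B\to\pi,\rho$ and excited mesons}

The sum rules can be checked in three limits. For $q^2\to M^2$ the second term in (\ref{S4}) drops out, since the $0^+$ channel has no $B$ pole, and the Callan-Treiman formula is recovered.

For a weakly bound state, whose spectator carries the fraction $\zeta$ of $P$, the tree diagram in channel (V) gives
\begin{equation}
G=\frac{2\zeta f_BM^2}{(1-\zeta)p^2-\zeta(M^2-q^2)}\,.
\end{equation}
This vanishes at infinity, and its residue saturates (\ref{S3}) for any $\zeta$.

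Finally, take a heavy final quark and insert the heavy quark limit of the matrix elements \cite{LOPR} in (\ref{S1}), with $k=0$. The sum rule becomes $(M+m)X-2(M-m)Y=2m$, which (\ref{lopr}) satisfies for any mass ratio.

The connection between $\pi$ and $\rho$ comes from subtracting the two channels, so that $f_B$ cancels. In the chiral limit, where the excited pseudoscalars decouple from the axial current,
\begin{align}
\frac{f_\pi F_0(q^2)}{1-q^2/M^2}&=\sum_Vf_VA_0^V(q^2)-\sum_Af_AA_0^A(q^2)\,,\label{W1}\\
f_\pi F_1(q^2)&=\sum_Vf_V{\cal F}_V(q^2)-\sum_Af_A{\cal F}_A(q^2)\,.\label{W2}
\end{align}
These equations are analogous to the first Weinberg sum rule \cite{Wein}, and they are the exact counterpart of (\ref{stech}). The kinematical factor found by Stech appears in (\ref{W1}) at every $q^2$. The equality between $\pi$ and $\rho$, however, is replaced by a relation which contains the leptonic constants and the axial mesons.

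The pattern noticed in ref.\cite{Col} also has an exact version: the weighted sum (\ref{S3}) of the $A_0$ is a pure $B$ pole, while the combination (\ref{S4}) containing $F_0$ is flat in the chiral limit. The breaking of the large-recoil relation $A_0={\cal F}_V$, summed over states, is known exactly:
\begin{equation}
\sum_Vf_V\big[A_0^V(q^2)-{\cal F}_V(q^2)\big]=f_B\,\frac{q^2}{M^2-q^2}\,.
\end{equation}

Published results for the ground states can now be converted into information on the rest of the spectrum. I use $f_B=190.0\pm1.3$ MeV and $f_\pi=130$ MeV \cite{FLAG}, $f_\rho=213$ MeV and $A_0^\rho(0)=0.356\pm0.042$ \cite{BSZ}, and $F_1(0)=0.235\pm0.019$ \cite{LMD}. Neglecting $\delta$,
\begin{equation}
\sum_{V\ne\rho}f_VA_0^V(0)=114\pm9\ {\rm MeV}\,,\qquad\sum_Af_AA_0^A(0)=159\pm3\ {\rm MeV}\,.
\end{equation}
The $\rho$ thus supplies $(40\pm5)\%$ of (\ref{S3}) at $q^2=0$. With the central parameters of ref.\cite{BSZ}, its share rises to about $64\%$ at zero recoil, and to about $90\%$ if the parametrization is extrapolated to the $B$ pole.

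The same spectral density governs the isovector part of the pseudoscalar $B\to\gamma^*$ form factor, which has been modeled with the $\rho$ alone \cite{Kuerten}. Eq.(\ref{S3}) fixes the total strength that such a model omits.

For $k>0$, eq.(\ref{S1}) states that the distribution amplitudes of the light mesons, weighted with their form factors at any $q^2$, reproduce all the moments of that of the $B$. In the moment of $2z-1$ the $\pi$, $\rho$ and $a_1$ drop out by $G$ parity. The large asymmetry of the $B$ wave function must then be carried by states such as $a_0$ and $a_2$ in channel (V), and $b_1$ in channel (A).

If the states above the $\rho$ and the $a_1$ cancel in (\ref{W1}), as is often assumed in the Weinberg sum rule, then $f_{a_1}A_0^{a_1}(0)=45\pm9$ MeV. For $f_{a_1}=238$ MeV \cite{Yang} this means $A_0^{a_1}(0)\simeq0.19$, between the values $0.13$ of the light-front quark model \cite{CCH} and $0.30$ of light-cone sum rules \cite{Yang}. This last number is only an estimate, since I have no bound on the error of the truncation.

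The limits of the result should be kept in mind. The proof establishes the sums, but it does not say at which hadronic mass they are saturated. It therefore does not by itself reduce the error on $F_1$ or on any other single form factor. The form factor $V(q^2)$ does not enter, and $A_1$, $A_2$ appear only in the combination (\ref{Fspin1}). Within these limits, eqs.(\ref{S1})--(\ref{S4}) are conditions that any description of the light hadron spectrum in semileptonic $B$ decay has to satisfy, at the physical $b$ mass and over the whole range of $q^2$.

\end{document}
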